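\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\is}{\mathfrak{i}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\p}{\partial}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\GL}{\operatorname{GL}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{rem}{Remark}

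\title[Homogeneous domains with a Lorentzian boundary point]{Classification of homogeneous domains with a Lorentzian boundary point in arbitrary dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify holomorphically homogeneous domains of dimension $n+1\ge3$ that have one $C^2$ boundary point with Levi form of signature $(n-1,1)$. The domains are not assumed to be tubes or to have homogeneous boundary. In $\C^4$ we obtain the complete list of homogeneous domains with a Levi non-degenerate boundary point.
\end{abstract}

\maketitle

\section{Introduction}

Bounded homogeneous domains were first studied by E.~Cartan \cite{Ca}. Vinberg, Gindikin and Pyatetskii-Shapiro \cite{VGP} realized all of them as Siegel domains, which reduced their classification to linear algebra. A homogeneous domain with a strictly pseudoconvex boundary point, bounded or not, is the ball, by the localized Wong--Rosay theorem \cite{GKK}. The next question is which homogeneous domains have a boundary point with indefinite non-degenerate Levi form.

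In dimension three there is Winkelmann's classification of homogeneous complex manifolds \cite{Wi}. Doubrov, Medvedev and The \cite{DMT} showed that a homogeneous Levi non-degenerate hypersurface in $\C^3$ whose symmetry algebra has an open orbit is a quadric or Winkelmann's quartic. In higher dimensions Penney \cite{Pe} developed a structure theory under the hypothesis that the group acts rationally.

The known classifications beyond dimension three concern tubes with affinely homogeneous base and an affinely homogeneous piece of boundary. Eastwood, Ezhov and Isaev \cite{EEI} listed those in $\C^4$ for which this piece is non-degenerate. Ezhov, Medvedev and Schmalz \cite{EMS} treated Lorentzian signature in $\C^{n+1}$ when the affine isotropy has dimension at least $(n-2)(n-3)/2$.

Here we treat the Lorentzian case without any of these hypotheses. A domain $D$ in a complex manifold of dimension $n+1\ge3$ is \emph{homogeneous} if a connected real Lie group acts on it transitively by biholomorphisms. A boundary point is \emph{non-degenerate} if, near it, $D$ is one side of a $C^2$ hypersurface with non-degenerate Levi form. It is \emph{Lorentzian} if the signature is $(n-1,1)$ or $(1,n-1)$.

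Put $m=n-2$ and use coordinates $(z,\zeta,s,w)\in\C\times\C^m\times\C\times\C$. All our models are sides $\{\rho>0\}$, $\{\rho<0\}$ of hypersurfaces
\begin{equation}\label{e:rho}
\rho:=2\Re(w+\bar zs)+P(z,\zeta)=0,
\end{equation}
where $P$ is real-valued. The letter $\Sigma$ stands for one of the surfaces
\begin{equation}\label{e:Sigma}
\C,\qquad \C^*,\qquad \{\Im z>0\},\qquad \PP^1,
\end{equation}
and $\pi\colon\PP^{n+1}\setminus\PP^{n-1}\to\PP^1$ is the linear projection that extends the function $z$.

\begin{thm}\label{thm1}
A homogeneous domain with a Lorentzian boundary point is an unbranched holomorphic covering of one of the following domains:
\begin{enumerate}
\item a side of the quadric $P=|\zeta|^2$, taken in $\PP^{n+1}$, in $\pi^{-1}(\Sigma)$, or in the set $\{(z,s)\notin\R\times i\R\}\subset\C^{n+1}$;
\item a side in $\C^{n+1}$ of the quartic $P=|\zeta|^2\pm|z|^4$;
\item for $n\ge3$, a side in $\C^{n+1}$ of the sextic
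\[P=|\zeta|^2+2\Re(\bar z^2z\zeta_1)+\tfrac13|z|^6;\]
\item for $n\ge3$, a side of a non-spherical wave over $\Sigma$. Here $P$ is a real quadratic form in $\zeta$ with coefficients rational in $z,\bar z$. It is given by formula \eqref{e:P} in terms of the finite-dimensional data of Definition~\ref{d:datum}.
\end{enumerate}
Conversely, all these domains are homogeneous.
\end{thm}

The domains over $\C^*$ and the last domains in (1) have fundamental group $\mathbb Z$. All the others are simply connected, so for them the covering is a biholomorphism. Proposition~\ref{p:equiv} decides when two non-spherical models are equivalent. Waves have continuous moduli from $\C^5$ on. As for Siegel domains, their classification is a reduction to linear algebra, and we enumerate the data only for $n=3$. In that dimension every non-degenerate Levi form is definite or Lorentzian, and we obtain a complete list.

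\begin{thm}\label{thm2}
Let $D\subset\C^4$ be a homogeneous domain with a non-degenerate boundary point. Then one of the following holds.
\begin{enumerate}
\item[(a)] $D$ is equivalent to a side in $\C^4$ of $2\Re w+|z|^2+|\zeta|^2+|s|^2=0$.
\item[(b)] $D$ covers a side of the quadric $P=|\zeta|^2$, taken in $\C^4$, in $\{z\ne0\}$, in $\{\Im z>0\}$, or in $\{(z,s)\notin\R\times i\R\}$.
\item[(c)] $D$ is equivalent to exactly one of the ten sides of the five hypersurfaces with
\begin{gather*}
P=|\zeta|^2\pm|z|^4,\qquad P=|\zeta|^2+2\Re(\bar z^2z\zeta)+\tfrac13|z|^6\qquad(z\in\C),\\
P=(1-|z|^2)|\zeta|^2,\qquad P=\frac{|\zeta|^2+\Re(\bar z^2\zeta^2)}{1-|z|^2}\qquad(|z|<1).
\end{gather*}
\end{enumerate}
\end{thm}

The quartics are the known generalizations of Winkelmann's hypersurface (see \cite{EEI,EMS}). The last two hypersurfaces in (c) bound the tubes of types $C$ and $D$ of \cite{EEI}. The sextic does not occur in the list of \cite{EEI} and appears to be new.

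Two ideas are borrowed. The criterion that the isotropy of the boundary must contain a dilation is the holomorphic counterpart of \cite[Proposition 3]{EMS}. Grading the symmetry algebra by a hyperbolic element of the isotropy is the method used by Alekseevsky and Galaev \cite{AG} and by Leistner, Mehidi and Zeghib \cite{LMZ} in conformal Lorentzian geometry. There it leads to plane waves, which explains our terminology.

Section~\ref{S:normal} collects facts on normal forms. In Section~\ref{S:bound} we show that a non-spherical boundary is homogeneous and has a dilation. Section~\ref{S:Lorentz} determines the possible dilations, and Section~\ref{S:waves} describes the waves. Section~\ref{S:quadric} deals with spherical boundaries. Theorem~\ref{thm1} is proved in Section~\ref{S:global}, and Theorem~\ref{thm2} in Section~\ref{S:four}.

\section{Normal forms and dilations}\label{S:normal}

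Let $M$ be a real-analytic Levi non-degenerate hypersurface and $p\in M$. A holomorphic vector field $\xi$ acts on functions through the real field $\xi+\bar\xi$. Let $\g$ be the finite-dimensional real Lie algebra of germs at $p$ of holomorphic fields tangent to $M$, and $\is$ the subalgebra of those vanishing at $p$.

In Chern--Moser normal coordinates $(Z,w)\in\C^n\times\C$ centred at $p$, the hypersurface is defined by
\[
\rho=2\Re w+\langle Z,Z\rangle+F(Z,\bar Z,\Im w).
\]
Every monomial of $F$ has degree at least two in both $Z$ and $\bar Z$, and certain traces vanish. The part $S$ of bidegree $(2,2)$ of $F(Z,\bar Z,0)$ is the Chern--Moser tensor at $p$. We use the following facts from \cite{CM,We}.
\begin{itemize}
\item $M$ is spherical, that is, locally equivalent to a quadric, if and only if this tensor vanishes at all points. The local symmetries of a quadric are projective.
\item If $M$ is defined by $2\Re w+\langle Z,Z\rangle+S'+O(|Z|^5)$ with $S'$ of bidegree $(2,2)$, then $S$ is the trace-free part of $S'$.
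\item For any contact form, the Tanaka--Webster curvature $R_{\alpha\bar\beta\gamma\bar\delta}$ is symmetric in $\alpha,\gamma$ and in $\beta,\delta$. Its trace-free part is a non-zero multiple of $S$.
\end{itemize}
We also need the linearization theorem of Kruzhilin and Loboda \cite{KL} in the definite case and of Ezhov \cite{Ez} in the Lorentzian case (see also \cite[Section 1]{EzI}).

\begin{thm*}
If $M$ is not spherical near $p$ and its Levi form is definite or Lorentzian, then there are normal coordinates in which every local automorphism of $M$ fixing $p$ has the form $(Z,w)\mapsto(AZ,\lambda w)$ with $A$ linear and $\lambda$ real.
\end{thm*}

For non-spherical $M$ we always use such coordinates. Then $\is$ consists of all linear fields $\xi=AZ\p_Z+\chi(\xi)w\p_w$ with $\chi(\xi)\in\R$ and $\xi\rho=\chi(\xi)\rho$. This is an algebraic Lie algebra, so it contains the hyperbolic Jordan part of each of its elements.

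A \emph{dilation} is a field $E$ of this form that has $\chi(E)=2$ and is diagonalizable with real eigenvalues. Its matrix $A$ differs from the identity by a skew-Hermitian one. Hence $E=Z\p_Z+2w\p_w$ in the definite case. In the Lorentzian case a linear change of coordinates gives $Z=(z,\zeta,s)$, $\langle Z,Z\rangle=2\Re\bar zs+|\zeta|^2$ and
\begin{equation}\label{e:E}
E=(1-b)z\p_z+\zeta\p_\zeta+(1+b)s\p_s+2w\p_w,\qquad b\ge0 .
\end{equation}
The eigenvalues of $E$ on functions and of $\ad E$ on fields are called \emph{weights}. Thus $\rho$ has weight $2$, and $\g=\bigoplus\g_j$ is graded by weight.

\begin{lem}\label{l:triang}
Let $M$ have a dilation \eqref{e:E} with $b\le1$. Put $\Phi=\C^{n+1}$ if $b<1$ and $\Phi=\{z=0\}$ if $b=1$. Fields of negative weight in $\g$ annihilate $\rho$ and restrict to complete polynomial fields on $\Phi$. If a graded algebra of such fields spans $T_0(M\cap\Phi)$, then its group is transitive on each level set of $\rho$ in $\Phi$.
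\end{lem}

\begin{proof}
Let $\xi$ have weight $-j<0$. The function $\xi\rho$ has weight less than $2$, so it does not involve $w$. Since it vanishes on $M$, it is zero. On $\Phi$ the field $\xi$ is triangular: it fixes the coordinates of weight less than $j$ and translates those of weight $j$ by $\xi(0)$. So it is complete, and all real coordinates except $\Re w$ can be adjusted in order of increasing weight.
\end{proof}

We call a real function of $(z,\zeta)$ \emph{negligible} if it equals $2\Re(f+\bar zg)$ with $f,g$ holomorphic. Negligible terms can be removed from $P$ in \eqref{e:rho} by changing $w$ and $s$. Moreover, let $\eta$ be a holomorphic field in $(z,\zeta)$ with constant coefficient $a$ of $\p_z$. If $\eta P=2\Re(f+\bar zg)$, then the field
\begin{equation}\label{e:lift}
\eta-g\p_s-(f+\bar as)\p_w
\end{equation}
annihilates $\rho$.

\section{Boundary of homogeneous domains}\label{S:bound}

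Let a connected Lie group $G$ act transitively on $D$, and let $\h$ be the resulting Lie algebra of complete holomorphic fields.

\begin{prop}\label{p:bound}
Let $M$ be an open piece of $\p D$ consisting of Lorentzian or strictly pseudoconcave points. The fields of $\h$ extend across $M$ and are tangent to it, and $M$ is real-analytic on a dense open subset. If $p$ lies in this subset and $M$ is not spherical near $p$, then $\h$ spans $T_pM$ and contains an element $E'\in\is$ with $\chi(E')=2$.
\end{prop}

\begin{proof}
The Levi form has a negative eigenvalue, so holomorphic functions on $D$ extend locally across $M$. A field transversal to $M$ at some point would have a trajectory leaving $D$ in finite time. Hence $\h$ is tangent to $M$.

In a connected coordinate neighbourhood of a point of $M$, some determinant $\delta$ of $2n+2$ fields from $\h$ is a non-zero real-analytic function. It vanishes on $M$. Given an open piece of $M$, choose a derivative $\delta'$ of $\delta$ that vanishes identically on this piece while $d\delta'$ does not. Near a point of the piece with $d\delta'\neq0$ we have $M=\{\delta'=0\}$. This proves analyticity on a dense open set.

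Now let $M$ be analytic and non-spherical near $p$, and let $\h'$ be the kernel of $\chi$ on $\h\cap\is$. The fields of $\h'$ have the form $AZ\p_Z$, so they vanish on the complex line $Z=0$. This line enters $D$, where $\h$ has rank $2n+2$. Therefore
\[
2n+2\le\dim\h/\h'=\dim\h/(\h\cap\is)+\dim(\h\cap\is)/\h'\le(2n+1)+1,
\]
and equality holds throughout.
\end{proof}

The hyperbolic part of $E'$ is a dilation of $M$. In the definite case all monomials of $F$ have weight at least $4$, which forces $F=0$.

\begin{cor}\label{c:def}
A strictly pseudoconcave piece of the boundary of a homogeneous domain is spherical on a dense open subset.
\end{cor}

\section{Hypersurfaces with Lorentzian Levi form}\label{S:Lorentz}

In this section $M$ is Lorentzian and non-spherical, $\g$ spans $T_0M$, and $\is$ contains the dilation \eqref{e:E}. By homogeneity, $S\ne0$.

Put $B=s\p_s-z\p_z$. The eigenspaces of $\ad B$ give the restricted root decomposition
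\[
\uu(n-1,1)=\uu_{-2}\oplus\uu_{-1}\oplus(\R B\oplus\m)\oplus\uu_1\oplus\uu_2,\qquad\m=\uu(1)\oplus\uu(m).
\]

\begin{lem}\label{l:iso}
We have $b=2/k$ with $k\in\{1,2,3,4\}$, and
\[\is\subset\R E\oplus\m\oplus\uu_{-1}\oplus\uu_{-2}.\]
All dilations of $M$ at $0$ are conjugate under the isotropy group. In particular, $k$ is an invariant of $M$.
\end{lem}

\begin{proof}
For a monomial of $S$, let $k$ be its degree in $z,\bar z$ minus its degree in $s,\bar s$. Its weight is $4-kb=2$. This gives the value of $b$, and shows that $BS=-kS$.

The algebra $\is\cap\ker\chi$ is graded by $\ad B$ and annihilates $S$. A non-zero element of $\uu_j$ with $j>0$ is the raising operator of an $\mathfrak{sl}_2$-triple with neutral element $2B/j$. It is therefore injective on the eigenspaces of $B$ with negative eigenvalue, and does not annihilate $S$. If $tB+K$ with $K\in\m$ annihilates $S$, then $KS=tkS$, so $t=0$. This proves the inclusion.

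Any dilation is thus $E+K+Y$ with $K\in\m\cap\is$ and $Y\in\is_-:=\is\cap(\uu_{-1}\oplus\uu_{-2})$. Since $\ad(E+K)$ preserves the grading of $\is_-$ and is invertible on it, this element is conjugate to $E+K$ under $\exp\is_-$. Its eigenvalues are real, so $K=0$.
\end{proof}

\begin{prop}\label{p:k1}
The case $k=1$ does not occur.
\end{prop}

\begin{proof}
If $k=1$, the vectors $\p_z,\p_\zeta,i\p_w,\p_s$ have weights $1,-1,-2,-3$, and the weights of $\is$ are among $0,-2,-4$. Hence $\g_0=\R E\oplus\m'$ with $\m'\subset\m$. For $K\in\m'$ the operator $\ad K$ is semisimple with imaginary eigenvalues, so it has trace zero on each $\g_j$.

We have $\tr\ad E\le2-2m-2-6<0$. The kernel of the character $\tr\ad$ is therefore $\m'\oplus\bigoplus_{j\ne0}\g_j$. This ideal is transitive on $M$, and $\chi$ vanishes on its isotropy. So it preserves a contact form, unique up to a constant factor. The Tanaka--Webster connection $\nabla$ of this form is then invariant under all of $\g$.

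Let $\xi\in\g_1$ and $\eta\in\g_{-1}$. The bracket $K=[\xi,\eta]$ lies in the ideal, hence in $\m'$. For the Killing form $\kappa$ of $\g$ we get
\[\kappa(\xi,\eta)=\kappa([E,\xi],\eta)=\kappa(E,K)=0.\]
Thus $\kappa(\g_1,\g_{-1})=0$. Consequently $\kappa(K,K)=\kappa(\xi,[\eta,K])=0$, and $K=0$.

For any $\xi\in\g$, the operator $A_\xi=\mathcal L_\xi-\nabla_\xi$ is an endomorphism of the contact distribution. Invariance of $\nabla$ gives
\[R(\xi,\eta)=[A_\xi,A_\eta]-A_{[\xi,\eta]}.\]
Apply this at the origin to $E$ and $\xi\in\g_j$. It shows that $A_\xi$ shifts weights by $j$. All weights of the contact space are odd, so $A_\xi=0$ at the origin for odd $j$. Hence $R(\g_1,\g_{-1})=0$ there. By the symmetries of $R$, the quartic $\sum R_{\alpha\bar\beta\gamma\bar\delta}Z^\alpha\bar Z^\beta Z^\gamma\bar Z^\delta$ has no monomial divisible by $z\bar\zeta_j$ or $\bar z\zeta_j$.

On the other hand this quartic has weight $2$. With bars and indices ignored, its monomials are therefore $z\zeta\zeta\zeta$ or $zzs\zeta$. Every such monomial of bidegree $(2,2)$ is divisible by some $z\bar\zeta_j$ or $\bar z\zeta_j$. So the quartic vanishes and $S=0$, a contradiction.
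\end{proof}

\begin{prop}\label{p:k34}
If $k=4$ or $k=3$, a linear change of coordinates takes $M$ to the quartic or the sextic of Theorem~\ref{thm1}, respectively. Both sides of these hypersurfaces are homogeneous, and $\g$ is spanned by fields that are complete on $\C^{n+1}$.
\end{prop}

\begin{proof}
For $k=4$ the weights of $z,\zeta,s,w$ are $\frac12,1,\frac32,2$. So $F=c|z|^4$, and a rescaling $(z,s)\mapsto(\lambda z,s/\bar\lambda)$ gives $c=\pm1$.

For $k=3$ the weights are $\frac13,1,\frac53,2$. Hence
\[
F=2\Re\bigl(\bar z^2z\,\ell(\zeta)+\beta\bar z^2z^4\bigr)+\alpha|z|^6,
\]
where $\ell\neq0$ is linear. We can arrange $\ell=\zeta_1$. For every $a\in\C$ there is $\xi\in\g_{-1/3}$ with $\xi(0)=a\p_z$. Its weight forces
\[
\xi=\eta+g(z,\zeta)\p_s+(\lambda s+f(z,\zeta))\p_w,\qquad \eta=a\p_z+z^2\sum c_j\p_{\zeta_j}.
\]
Since $\xi\rho=0$, the function $\eta P$ is negligible, where $P=|\zeta|^2+F$. Modulo negligible terms,
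\[
\eta P\equiv2\Re\Bigl[\bar z^2\Bigl(\sum\bar c_j\zeta_j+a\zeta_1+(c_1+4\beta a+3\alpha\bar a)z^3\Bigr)\Bigr].
\]
So $c=(-\bar a,0,\dots,0)$, and $4\beta a+(3\alpha-1)\bar a=0$ for all $a$. This means $\beta=0$ and $\alpha=\frac13$.

Conversely, $\eta P$ is negligible for $\eta=a\p_z$ in the quartic case, for $\eta=a\p_z-\bar az^2\p_{\zeta_1}$ in the sextic case, and for $\eta=a\p_{\zeta_j}$ in both. The lifts \eqref{e:lift}, together with $a\p_s-\bar az\p_w$ and $i\p_w$, span $T_0M$. By Lemma~\ref{l:triang} they generate a group transitive on the level sets of $\rho$, and $E$ rescales $\rho$. These complete fields and the linear fields of $\is$ span $\g$.
\end{proof}

\begin{prop}\label{p:k2}
If $k=2$, a change of coordinates commuting with $E$ takes $M$ to the form \eqref{e:rho} with
\begin{equation}\label{e:HQ}
P=H_z(\zeta,\zeta)+\Re Q_z(\zeta,\zeta).
\end{equation}
Here $H_z$ is a positive definite Hermitian form, linear in its first argument, $Q_z$ is a symmetric complex bilinear form, and both are real-analytic in $z$. In particular $m\ge1$.
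\end{prop}

\begin{proof}
The weights of $z,\zeta,s,w$ are $0,1,2,2$. So $\rho$ is the sum of a real linear form in $(s,w)$ and a real quadratic form in $\zeta$, with coefficients depending on $z$.

The fields of $\g_0\oplus\g_{-2}$ are tangent to $\{\zeta=0\}$ and transitive on the Levi non-degenerate hypersurface $M'=M\cap\{\zeta=0\}\subset\C^3$. They have rank six at the points $z=s=0$, $w=t$ for small real $t\ne0$, because there $E=2t\p_w$. By the theorem of \cite{DMT} quoted in the introduction, $M'$ is locally a quadric or Winkelmann's quartic. The latter has $k=4$ and is excluded by Lemma~\ref{l:iso}.

Thus there is an equivalence $\psi$ of $(M',0)$ with $(\{\Re(w+\bar zs)=0\},0)$. It takes $E$ to a real semisimple element of the parabolic isotropy algebra of the quadric. The isotropy group conjugates this element to one of the form \eqref{e:E}, and the eigenvalues give $b=1$. So we may assume that $\psi$ commutes with $E$. Then it reparametrizes $z$ and is linear in $(s,w)$. Extend it by the identity in $\zeta$. The linear part of $\rho$ becomes $2\lambda(z)\Re(w+\bar zs)$ with $\lambda$ real and non-zero. Divide by $|\lambda|$ and, if necessary, change the signs of $s$ and $w$.
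\end{proof}

\section{Waves}\label{S:waves}

We first describe the symmetries of an arbitrary hypersurface \eqref{e:rho}, \eqref{e:HQ}, graded by $E=\zeta\p_\zeta+2s\p_s+2w\p_w$.

Let $\HH$ be the real span of $1,\Re z,\Im z,|z|^2$. It consists of the real solutions of $\p_{\bar z}^2h=0$, and can be identified with the space of Hermitian forms on $\C^2$. So $\SL_2(\C)$ acts on it. A M\"obius field $a(z)\p_z$, $\deg a\le2$, acts by
\[a\cdot h=2\Re(a\,\p_zh)-(\Re a')h.\]

\begin{lem}\label{l:sym}
\begin{enumerate}
\item[(a)] $\g_{-2}$ consists of the fields $T_h=f(z)\p_w+g(z)\p_s$ with $f+\bar zg=-2ih$, $h\in\HH$.
\item[(b)] An element $\xi_v\in\g_{-1}$ is determined by its component $v(z)\p_\zeta$. A holomorphic function $v$ occurs if and only if
\begin{equation}\label{e:v}
\p_{\bar z}^2\bigl(H_z(\zeta,v(z))+Q_z(\zeta,v(z))\bigr)=0\quad\text{for all }\zeta\in\C^m.
\end{equation}
Moreover $[\xi_v,\xi_u]=T_{\Im H(v,u)}$.
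\item[(c)] If $\xi=a(z)\p_z+A(z)\zeta\p_\zeta+\dots$ lies in $\g_0$, then $a\p_z$ is a M\"obius field. There is a real constant $c(\xi)$ with $[\xi,T_h]=T_{a\cdot h-c(\xi)h}$, and $[\xi,\xi_v]=\xi_{av'-Av}$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), tangency means $\Re(f+\bar zg)=0$.

A field of weight $-1$ is $v\p_\zeta+f\p_w+g\p_s$ with $f,g$ linear in $\zeta$. It is tangent if and only if $f+\bar zg=-H(\zeta,v)-Q(\zeta,v)$. This gives \eqref{e:v}. For the bracket of $\xi_v$ and $\xi_u$, the corresponding expression $f+\bar zg$ equals $H(u,v)-H(v,u)$. This proves (b).

In (c) we have $\xi\rho=\mu\rho$ with $\mu$ a function of $z$. Since $(iT_h)\rho=4h$, it follows that $[\xi,T_h]=T_{\xi h-\mu h}$. So $h\mapsto\xi h-\mu h$ preserves $\HH_\C=\langle1,z,\bar z,z\bar z\rangle$. Taking $h=1$ and $h=z$ gives $\mu\in\HH$ and $a-\mu z\in\HH_\C$. Hence $\deg a\le2$, and $\mu-\Re a'$ is constant. The last formula is read off from the $\zeta$-component.
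\end{proof}

\begin{rem}\label{r:flat}
Such a hypersurface is non-spherical if the curvature of the Hermitian metric $H$ or the form $\p_{\bar z}^2Q$ is non-zero at some point, say $z=0$. Indeed, choose a normal holomorphic frame for $H$ at $0$ and remove the negligible terms. Then
\[
P=|\zeta|^2+|z|^2(\p_z\p_{\bar z}H)_0(\zeta,\zeta)+\tfrac12\Re\bigl(\bar z^2(\p^2_{\bar z}Q)_0(\zeta,\zeta)\bigr)+O(|Z|^5).
\]
The quartic term is non-zero and free of $s$, so it is not divisible by $\langle Z,Z\rangle$.
\end{rem}

The four surfaces \eqref{e:Sigma} are open orbits of the real Lie algebras
\begin{equation}\label{e:s}
\s=\C\p_z,\qquad\C z\p_z,\qquad\R\p_z+\R z\p_z,\qquad\mathfrak{su}_2 .
\end{equation}
Fix $z_0\in\Sigma\cap\C$, and let $\mathfrak b$ be the kernel of the complex linear evaluation map $\s\otimes_\R\C\to T_{z_0}\Sigma$.

\begin{dfn}\label{d:datum}
A \emph{wave datum} over $\Sigma$ consists of a finite-dimensional real $\s$-module $V$, an equivariant map $\omega\colon\Lambda^2V\to\HH$, and a $\mathfrak b$-invariant subspace $L\subset V_\C$ of complex codimension $m$. We require that $V\to V_\C/L$ be onto, and that the value $\omega_{z_0}$ of $\omega$ at $z_0$ be the pull-back of the imaginary part of a positive definite Hermitian form on $V_\C/L$.
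\end{dfn}

Let $G_\s$ be the simply connected group of $\s$. The time-$t$ flow of $a\in\s$ acts on modules by $e^{-ta}$. Since $\mathfrak bL\subset L$, moving $L$ by $G_\s$ gives a holomorphic family of subspaces $L_z$ over the universal cover of $\Sigma$. The last requirement of the definition then holds at every point, with a Hermitian form $H_z$. If $e\colon V_\C\to V_\C/L_z$ is the projection, the complex bilinear extension of $\omega_z$ satisfies
\begin{equation}\label{e:omega}
2i\,\omega_z(v,u)=H_z(ev,e\bar u)-H_z(eu,e\bar v).
\end{equation}

\begin{prop}\label{p:rat}
The subspace $L_z$ is a single-valued rational function of $z$.
\end{prop}

\begin{proof}
If $\s$ is not abelian, $\s\otimes\C$ contains an element $Y$ that is nilpotent in every module and induces the field $\p_t$ for some M\"obius coordinate $t$. The family is then $e^{-tY}$ applied to a fixed subspace, which is rational.

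Now let $\s=\C\p_t$, where $t=z-z_0$ or $t=\log(z/z_0)$. The element $c\p_t$ acts on $V_\C$ as $cY+\bar c\bar Y$, where $Y$ and $\bar Y$ commute. We have $\bar YL\subset L$, $Y\bar L\subset\bar L$ and $L_z=e^{-tY}L$.

\emph{Claim.} If $A,A'$ are polynomials in $Y$ with $\omega_{z_0}(Av,u)=\omega_{z_0}(v,A'u)$ for all $v,u$, then $AL\subset L$.

Both operators preserve the kernel $L\cap\bar L$ of $\omega_{z_0}$, and we pass to the quotient by it. By \eqref{e:omega}, the Hermitian form $2i\omega_{z_0}(v,\bar u)$ makes the quotient an orthogonal sum $\bar L\oplus L$ of a positive and a negative subspace. The adjoint $A^\dagger=\overline{A'}$ is a polynomial in $\bar Y$, so it commutes with $A$. In orthonormal bases,
\[
A=\begin{pmatrix}A_1&C\\0&A_2\end{pmatrix},\qquad
A^\dagger=\begin{pmatrix}A_1^*&0\\-C^*&A_2^*\end{pmatrix}.
\]
Hence $A_1A_1^*-CC^*=A_1^*A_1$. Taking traces gives $C=0$, which proves the claim.

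Let $Y=Y_s+Y_n$ be the Jordan decomposition. The map $\omega$ is equivariant for both parts. If $t=z-z_0$, then $Y$ acts on $\HH_\C$ by the nilpotent operator $\p_z$. So $Y_s$ is skew for $\omega$ and preserves $L$ by the claim. Therefore $L_z=e^{-tY_n}L$.

If $t=\log(z/z_0)$, then $Y$ acts on $\HH_\C$ by $z\p_z-\frac12$, which is semisimple with eigenvalues $\pm\frac12$. The claim applies to $Y_n$, which is skew, and to $A=e^{2\pi iY_s}$ with $A'=-A^{-1}$. So $L_z=e^{-tY_s}L$, and $L$ is the sum of its intersections with the eigenspaces of $A$. On each of these eigenspaces, $e^{-tY_s}$ is a scalar function times a Laurent polynomial in $z$.
\end{proof}

Algebraic vector bundles over $\C$ are trivial. So there is a polynomial family of surjections $e=e(z)\colon V_\C\to\C^m$ with kernels $L_z$, and it has a polynomial right inverse $\sigma=\sigma(z)$. The form $H_z$ is determined by $\Im H_z(ev,eu)=\omega_z(v,u)$ for $v,u\in V$, so it is rational in $z,\bar z$. For $z\in\Sigma\cap\C$ put
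\begin{equation}\label{e:P}
P(z,\zeta)=\Re H_z\bigl(\zeta,\ \zeta-e(z)\overline{\sigma(z)\zeta}\,\bigr).
\end{equation}

There is also a description free of choices, which covers $\Sigma=\PP^1$. Let $\n=V\oplus\HH$ be the Lie algebra with $\HH$ central and bracket $\omega$ on $V$. Let $N\subset N_\C$ be the simply connected groups of $\n$ and $\n_\C$. For $c\in\PP^1$ define planes in $\HH_\C$ by $J_c=\langle z-c,(z-c)\bar z\rangle$ and $J_\infty=\langle1,\bar z\rangle$. Put $\q_c=L_c\oplus J_c$. We show below that $\q_c$ is a subalgebra. Set
\[
X=\bigcup_{c\in\Sigma}N_\C/\exp\q_c .
\]
This is a complex manifold fibred over $\Sigma$, with a zero section given by the identity cosets. The \emph{wave} of the datum is the union $M\subset X$ of the $N$-orbits through the zero section.

\begin{prop}\label{p:model}
Over $\Sigma\cap\C$ the manifold $X$ is $(\Sigma\cap\C)\times\C^n$, and the wave is the hypersurface \eqref{e:rho} with $P$ given by \eqref{e:P}. Both sides of the wave are homogeneous and fibre over $\Sigma$ with contractible fibres.
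\end{prop}

\begin{proof}
The function \eqref{e:P} has the form \eqref{e:HQ}, with
\[Q(\zeta,\zeta')=-\tfrac12H(\zeta,e\overline{\sigma\zeta'})-\tfrac12H(\zeta',e\overline{\sigma\zeta}).\]
For $v\in V$, formula \eqref{e:omega} gives
\[
H(\zeta,ev)+Q(\zeta,ev)=2i\,\omega_z\bigl(\sigma\zeta,\ v-\tfrac12\sigma ev\bigr).
\]
The right side is affine in $\bar z$, so $e(z)v$ satisfies \eqref{e:v}. By Lemma~\ref{l:sym}, the fields $\xi_{ev}$ and $T_h$ represent $\n$. They integrate to a holomorphic action of $N_\C$ that is transitive on each fibre $\{z=c\}$. The isotropy algebra at the origin of this fibre is $\q_c$, which is therefore a subalgebra; the same holds for $c=\infty$ by equivariance. By Lemma~\ref{l:triang}, the $N$-orbits in a fibre are the level sets of $\rho$. This proves the first statement.

The group $G_\s$ acts on $N$ by automorphisms and carries $\q_c$ to $\q_{gc}$. The group $\R_+$ acts by $(v,h)\mapsto(tv,t^2h)$. Hence $(G_\s\times\R_+)\ltimes N$ acts holomorphically on $X$ and preserves $M$. It is transitive on $\Sigma$, and $\R_+\ltimes N$ is transitive on each side in each fibre. For $\Sigma=\PP^1$ there are still two sides, because the base is simply connected.
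\end{proof}

\begin{prop}\label{p:wave}
Every hypersurface of Section~\ref{S:Lorentz} with $k=2$ is locally equivalent to a wave with $V=\g_{-1}$. The algebra $\g$ is spanned by fields that are complete on $X$, and it acts on $\Sigma$ by isometries of a Riemannian metric.
\end{prop}

\begin{proof}
By Lemma~\ref{l:iso}, $\g=\g_0\oplus\g_{-1}\oplus\g_{-2}$. Put $V=\g_{-1}$, let $\omega$ be the bracket, and let $L_z\subset V_\C$ be the kernel of $\xi_v\mapsto v(z)$. Since $\g$ is transitive, $V$ maps onto $\C^m$. As in the last proof, $N_\C$ acts on the fibres near $z=0$ with isotropy algebras $\q_z$, and $M$ is swept out from the $z$-axis by $N$. The fields of $\g_0$ are tangent to the $z$-axis and normalize $\n$. So they preserve the family $\q_z$, and they are determined by their action on $\n$.

Write $\g_0=\R E\oplus\mathfrak l$, where $\mathfrak l$ is the subalgebra on which $c(\xi)=0$. Let $\s'$ be the image of $\mathfrak l$ in $\mathfrak{sl}_2(\C)$ and $\mathfrak k$ the kernel. An element of $\mathfrak k$ preserves $\omega$, so its matrix $A(z)$ is skew-Hermitian for $H_z$. It is then skew for the form $\sum_j\Re H_{z_j}(v(z_j),u(z_j))$ on $V$, which is positive definite for a suitable finite set of points $z_j$. Hence the trace form of the module $V$ is negative definite on $\mathfrak k$. The orthogonal complement of $\mathfrak k$ in $\mathfrak l$ is an ideal isomorphic to $\s'$. Thus $V$ is an $\s'$-module, and $\omega$ and $L_z$ are equivariant.

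The $\s'$-orbit of $z=0$ in $\PP^1$ is open. By Lemma~\ref{l:iso} the isotropy acts on its tangent plane by rotations, so the orbit has an invariant metric. By the well-known list of real subalgebras of $\mathfrak{sl}_2(\C)$, the algebra $\s'$ is conjugate to one of \eqref{e:s}, to the Euclidean algebra of $\C$, or to $\mathfrak{sl}_2(\R)$. M\"obius transformations of $z$ extend to projective maps preserving the form \eqref{e:rho}, \eqref{e:HQ}. So we may assume that the orbit is one of the surfaces $\Sigma$ and that $\s'$ contains the corresponding $\s$. This gives the datum, and the first paragraph identifies $M$ locally with its wave.

Finally, $\g_0$ acts on $\n$ by derivations and on $\Sigma$ by complete fields. It preserves the family $\q_c$ over all of $\Sigma$, by analyticity. So it acts on $X$ by complete fields, as does $\n$.
\end{proof}

\section{Domains bounded by a quadric}\label{S:quadric}

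\begin{prop}\label{p:quadric}
Let $\Omega\subset\PP^{n+1}$ be an open orbit of a connected subgroup $G$ of $\SU(n,2)$. Up to a pseudo-unitary transformation, $\Omega$ is one of the domains in Theorem~\ref{thm1}(1), and all of these occur. For a subgroup of $\SU(n+1,1)$, an open orbit is a side of $2\Re w+|Z|^2=0$ in $\PP^{n+1}$ or in $\C^{n+1}$.
\end{prop}

\begin{proof}
The group $G$ is normal in the identity component $\hat G$ of its Zariski closure. So all $G$-orbits in $\hat G\Omega$ are open, and $\hat G\Omega=\Omega$. We may therefore assume $G=\hat G$.

Let $U$ be the unipotent radical of $G$ and $W\subset\C^{n+2}$ its fixed space. If $U\ne1$, then $W^\perp$ is non-zero and contains a non-zero $U$-fixed vector. So $W\cap W^\perp$ is a $G$-invariant null line or null plane. This leaves three cases.

\textbf{1. $G$ is reductive.} The complexification of $\{\rho\ne0\}$ is $\SL_{n+2}(\C)/\GL_{n+1}(\C)$, and $G_\C$ has an open orbit on it. By Luna's theorem \cite{Lu}, the generic orbits of a reductive subgroup on the quotient of a reductive group by a reductive subgroup are closed. Hence $G_\C$ is transitive. All $G$-orbits in $\{\rho\neq0\}$ are then open, and $\Omega$ is a whole side.

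\textbf{2. $G$ preserves a null line.} Then $\Omega$ lies in a chart $\C^{n+1}$ where $\rho=2\Re w+\langle Z,Z\rangle$. The group acts on this chart affinely and multiplies $\rho$ by a non-trivial character. The kernel of the character has an open orbit in a level set of $\rho$, and it commutes with real translations of $w$. So it has an open orbit through a corresponding point of the quadric, which we take as the origin. The isotropy algebra of $G$ there is algebraic and rescales $\rho$. Hence it contains a dilation $E$.

The orbit $G\cdot0$ is open in the quadric and $E$-invariant, so it contains the line $Z=0$, $\Re w=0$. It follows that $\Omega=\{\pm\rho>0,\ Z\in O\}$. Here $O$ is the open orbit of $0$ under the group $G'$ of affine maps that $G$ induces on $\C^n$.

Suppose that $E$ has no weight zero; this is always so in the definite case. A Levi factor of $G'$ containing the flow of $E$ has a fixed point, which must be $0$. Then $O$ is an orbit of a unipotent group. It is therefore closed, and $O=\C^n$.

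Otherwise $b=1$ in \eqref{e:E}, and $O$ contains the hyperplane $\{z=0\}$. Let $\Lambda$ be the linear part of $G'$. The only $E$-invariant null lines are $\C\p_s$ and $\C\p_z$.

If $\Lambda$ preserves $\C\p_s$, it preserves the orthogonal complement $\{z=0\}$. Then $O$ is the preimage of an open orbit of an affine group of the $z$-line. Such an orbit is $\C$, a punctured plane or a half-plane.

If $\Lambda$ preserves only $\C\p_z$, its Lie algebra has no negative weights. The fields of negative weight in the Lie algebra of $G'$ are then translations, and they span $\{z=0\}$. The space of translations in $G'$ is $\Lambda$-invariant, while this hyperplane is not. So this space contains two different complex hyperplanes, and $O=\C^n$.

If $\Lambda$ preserves no null line, it is reductive, by the argument given before Case~1. Move the origin to a fixed point of a Levi factor containing the flow of $E$. Then $G'=\Lambda\ltimes T$ for a real subspace $T$. Let $T'$ be an invariant real complement of $T$. We have $O=T+\Lambda t$, where $t\in T'$ is fixed by $E$ and hence is null. Since $\Lambda t$ is open in $T'$, all vectors of $T'$ are null, and $\dim_\R T'\le2$. If $T'=0$, then $O=\C^n$.

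If $T'\ne0$, it lies in no complex line. So it is a plane on which $\Im\langle\cdot,\cdot\rangle\ne0$. The dilation has eigenvalues $0$ and $2$ on $T'$, and $\Lambda$ has no invariant line in $T'$. Hence $\Lambda|_{T'}\supset\SL_2(\R)$ and $O=\C^n\setminus T$. The complex span of $T'$ is the $(z,s)$-plane. By invariance, $T$ is the sum of the $\zeta$-space and a plane $e^{i\theta}T'$. A scalar rotation turns this plane into $\R\times i\R$.

\textbf{3. $W\cap W^\perp$ is a null plane, and no null line is preserved.} We may assume that $G$ permutes the fibres of $\pi$. It has no fixed point in $\PP^1$, so it induces there the action of $\SU(2)$, $\SL_2(\R)$ or $\SL_2(\C)$. It suffices to show that $\Omega$ contains a whole side in one fibre, say $z=0$.

On this fibre $\rho=2\Re w+|\zeta|^2$. The stabilizer of the fibre acts affinely on the $(\zeta,w)$-space with an open orbit. By Case~2 for definite forms, this orbit is a whole side. The stabilizer of one of its points acts affinely on the $s$-line with an open orbit. It preserves $\rho$ on the fibre, so an element that multiplies $\p_s$ by $\lambda$ acts on $T_0\PP^1$ by $1/\bar\lambda$. For $\SU(2)$ and $\SL_2(\R)$ this gives $|\lambda|=1$. An open orbit of a group of isometries is the whole $s$-line.

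For $\SL_2(\C)$, note that the Lie algebra $\uu$ of $U$ lies in the nilradical of the stabilizer of the null plane. This nilradical is the algebra $\n=V\oplus\HH$ for $P=|\zeta|^2$, where $V=\C^2\otimes\C^m$ is the space of affine functions $v(z)$. Suppose that $\uu\cap\HH=0$. Then $\uu$ is abelian and projects to a non-zero $\SL_2(\C)$-submodule of $V$. Such a submodule is a complex subspace, and $\omega(v,iv)=-|v|^2\neq0$ for $v\ne0$, a contradiction. Since $\HH$ is irreducible, we get $\HH\subset\uu$. This supplies all translations of $s$.

It remains to see that all the domains occur. The sides in $\PP^{n+1}$ are orbits of $\SU(n,2)$. Those in $\pi^{-1}(\Sigma)$ are orbits of $(G_\s\times\R_+)\ltimes N$. For the last pair, take the group generated by the Heisenberg translations over $T$ and by $\GL_2^+(\R)$. The latter acts on $(z,s)$ through the real form $\R\times i\R$, and multiplies $\zeta$ and $w$ by $\det^{1/2}$ and $\det$.
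\end{proof}

\section{Global classification}\label{S:global}

\begin{proof}[Proof of Theorem~\ref{thm1}]
The models are homogeneous by Propositions~\ref{p:k34}, \ref{p:model} and~\ref{p:quadric}.

Let $D$, $G$ and $\h$ be as in Section~\ref{S:bound}, with $G$ the simply connected group of $\h$. Choose a Lorentzian point $p$ near which $\p D$ is analytic. By Propositions~\ref{p:bound}--\ref{p:k2} and~\ref{p:wave}, a neighbourhood of $p$ is identified with an open set of a manifold $X$ containing one of the model hypersurfaces. Here $X$ is $\PP^{n+1}$, $\C^{n+1}$ or the ambient manifold of a wave. In each case $\g$ is spanned by complete fields on $X$. By Palais' theorem \cite{Pa} it integrates to a group action, so $G$ acts on $X$.

Take $x\in D$ near $p$ with normal coordinates $Z=0$, $w=t\in\R$. Let $x'$ be the corresponding point of $X$, and $\Omega=Gx'$ its open orbit. For a point $y$ of $D$ or $X$, put
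\[\mathfrak r_y=\{\xi\in\h\otimes\C:\ \xi(y)=0\}.\]
We show that $\Omega$ is a model domain, and that $\mathfrak r_y=\mathfrak r_{x'}$ with $y\in\Omega$ implies $y=x'$.

This suffices. If $gx=x$, then $g$ normalizes $\mathfrak r_x=\mathfrak r_{x'}$, so $\mathfrak r_{gx'}=\mathfrak r_{x'}$ and $gx'=x'$. Therefore $gx\mapsto gx'$ is a well-defined covering $D\to\Omega$. It is holomorphic near $x$, and hence everywhere by equivariance.

\textbf{Spherical boundary.} Proposition~\ref{p:quadric} describes $\Omega$. Suppose that $x'=[v]$ and $y=[u]$ are distinct and have the same algebra $\mathfrak r\subset\mathfrak{sl}_{n+2}(\C)$. The eigenvalue of $\xi\in\mathfrak r$ on $v$ is a fixed multiple of its trace on the tangent space $(\h\otimes\C)/\mathfrak r$, and the same holds for $u$. So the two eigenvalues agree. The non-constant function $\alpha\mapsto\alpha(u)/\alpha(v)$ on the dual projective space is then $\mathfrak r$-invariant.

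On the other hand, since $\Omega$ is open, $\h\otimes\C$ maps onto $T^{1,0}_{x'}\oplus T^{0,1}_{x'}$. So $\mathfrak r$ maps onto $T^{0,1}_{x'}$. This says that $\mathfrak r$ has an open orbit in the dual projective space, through the hyperplane $v^\perp$. We have a contradiction.

\textbf{Non-spherical boundary.} Take $E$ to be the hyperbolic part of the element $E'\in\h$ of Proposition~\ref{p:bound}. Then $\ad E$ is the hyperbolic part of $\ad E'$ on $\g$, so $\h$ is graded. Since $\h$ spans $T_pM$, its negative part satisfies the hypothesis of Lemma~\ref{l:triang}. The field $E'$ preserves $\Phi$ and rescales $\rho$. Hence $\Omega$ contains a whole side in $\Phi$. For a wave, the projection of $\Omega$ to $\Sigma$ is an open orbit of a group of isometries, so it is all of $\Sigma$. In every case $\Omega$ is a whole side in $X$.

There is $T\in\h_{-2}\otimes\C$ that equals $2t\p_w$ on $\Phi$. As $E'$ is linear and invertible on $\Phi$, the field $E'-T\in\mathfrak r_{x'}$ has $x'$ as its only zero in $\Phi$. This settles $k=3$ and $k=4$. For $k=2$, let $\Phi$ be the fibre over $z_0$. Since $\dim\h_{-2}\ge3$, the space $\h_{-2}\otimes\C\subset\HH_\C$ contains a non-zero element of $J_{z_0}$. This element lies in $\mathfrak r_{x'}$. It vanishes only on $\Phi$, because $J_c\cap J_{z_0}=0$ for $c\neq z_0$.
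\end{proof}

By Proposition~\ref{p:wave}, a non-spherical wave can always be described by a datum with $V=\g_{-1}$. We call such a datum \emph{maximal}.

\begin{prop}\label{p:equiv}
Let $n\ge3$, and let $\Omega_1,\Omega_2$ be domains from Theorem~\ref{thm1}, with $\Omega_1$ of type (2), (3) or (4). They are biholomorphic if and only if they have the same type, the same sign of $\rho$, and in addition:
\begin{itemize}
\item for type (2), the same sign of $|z|^4$;
\item for type (4), isomorphic maximal data. This means that a M\"obius map $\phi\colon\Sigma_1\to\Sigma_2$ and a linear isomorphism $V_1\to V_2$ identify the maps $\omega$ and the families $L_z$.
\end{itemize}
\end{prop}

\begin{proof}
Sufficiency is clear from the construction of $X$. Conversely, let $f\colon\Omega_1\to\Omega_2$ be biholomorphic, and let $M_1,M_2$ be the model hypersurfaces. The coordinates $z,\zeta,s,w$ of $f$ are meromorphic, and by E.~E.~Levi's theorem they extend meromorphically across $M_1$. Near a generic point of $M_1$ the extension is a local biholomorphism into $\C^{n+1}$ that takes $M_1$ into $\p\Omega_2$. The part of $\p\Omega_2\cap\C^{n+1}$ outside $M_2$ lies in the Levi flat hypersurface $\Im z=0$. So $M_1$ and $M_2$ are locally equivalent, and the Levi signature distinguishes the two sides.

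By homogeneity and Lemma~\ref{l:iso}, we may assume that the equivalence respects the base points and the dilations. So the values of $k$ agree, and for $k=4$ so do the signs of $S$.

For $k=2$ the equivalence induces a map $\phi$ of the $z$-axes and a graded isomorphism $\n_1\to\n_2$ respecting the families $\q_z$. It pulls $\rho_2$ back to $\lambda(z)\rho_1$ with $\lambda>0$, and so pulls $h\in\HH$ back to $(h\circ\phi)/\lambda$. Thus $\phi$ is a quotient of two elements of $\HH_\C$, hence a M\"obius map. The function $|\phi'|/\lambda$ multiplies $\HH$ into itself, so it is constant. The flow of $E$ makes this constant $1$. Finally $\phi(\Sigma_1)=\Sigma_2$, because $\Sigma_j$ is an orbit of $\g_0$.
\end{proof}

In particular, the eigenvalues of the curvature of $H$, regarded as $(1,1)$-forms on $\Sigma$, are invariants of the domain up to M\"obius maps.

\section{Domains in dimension four}\label{S:four}

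\begin{prop}\label{p:m1}
For $m=1$ there are exactly four non-spherical waves:
\begin{equation}\label{e:four}
P=(1+\epsilon|z|^2)|\zeta|^2,\qquad P=\frac{|\zeta|^2+\Re(\bar z^2\zeta^2)}{1+\epsilon|z|^2},\qquad\epsilon=\pm1 .
\end{equation}
The base is $\PP^1$ for $\epsilon=1$ and the unit disc for $\epsilon=-1$.
\end{prop}

\begin{proof}
Take a maximal datum. Now $H$ and $Q$ are scalar functions, and $V$ is a space of holomorphic functions. A function $h\in\HH$ with $h(z_0)>0$ can be brought to the form $1+\epsilon|z|^2$, with $\epsilon\in\{0,\pm1\}$ and $z_0=0$, by a M\"obius map and a positive factor.

\textbf{1. $\dim V=2$.} Let $v_1,v_2$ be a basis, and rescale $\zeta$ so that $v_1=1$. Then $v_2$ is holomorphic on $\Sigma$ and takes no real values. If it is constant, then $H\in\HH$, and $Q$ is negligible by \eqref{e:v}. This gives the first equation in \eqref{e:four}, or the quadric.

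Otherwise $\Sigma$ is the half-plane, by Liouville's theorem. The element $\p_z$ acts on $V$ by a non-zero real nilpotent matrix, so $v_2=z+c$ in a suitable basis. Equivariance under $z\p_z$ makes $c$ real, so $V=\langle1,z\rangle$. The function $H\Im z$ spans an $\s$-invariant line in $\HH$. Hence $H=1$ or $H=1/\Im z$, up to a constant. By \eqref{e:v} with $v=1$ we may take $Q=-H$. The first case is spherical. In the second, $v=z^2$ also satisfies \eqref{e:v}, contrary to maximality.

\textbf{2. $\dim V\ge3$.} Let $\mathbf v=(v_1,v_2,v_3)$ consist of independent elements of $V$ whose values at $z_0$ span $\C$ over $\R$. The real vector $\mathbf c=iH\,\mathbf v\times\bar{\mathbf v}$ is non-zero, has entries in $\HH$, and satisfies $\mathbf v\cdot\mathbf c=0$. Its direction is not constant, since the $v_j$ are independent over $\R$. In particular its entries are coprime in $\C[z,\bar z]$, because a non-constant greatest common divisor could be taken real and would have bidegree $(1,1)$.

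Write $\mathbf c=\mathbf c_0(z)+\bar z\mathbf c_1(z)$. Then $\mathbf v\cdot\mathbf c_0=\mathbf v\cdot\mathbf c_1=0$. Also $\mathbf c_0\times\mathbf c_1\not\equiv0$, since otherwise the direction of $\mathbf c$ would be both real and holomorphic. After rescaling $\zeta$, the $v_j$ are therefore polynomials of degree at most two. The identity $i\mathbf v\times\bar{\mathbf v}=H^{-1}\mathbf c$ now shows that $h=1/H$ is a polynomial of bidegree at most $(1,1)$, so $h\in\HH$. Both properties survive M\"obius changes if $\zeta$ transforms as a tangent vector. We may thus assume $h=1+\epsilon|z|^2$.

For $v=a_0+a_1z+a_2z^2$ put $v^*=\bar a_2-\epsilon\bar a_1z+\epsilon^2\bar a_0z^2$. Then $\p_{\bar z}^2(\bar v/h)=2v^*/h^3$, and \eqref{e:v} becomes
\[
v^*=\psi v,\qquad\psi=-\tfrac12h^3\,\p_{\bar z}^2Q .
\]
If the $v_j$ are independent over $\C$, then $\psi$ multiplies the space of quadratic polynomials into itself, so it is constant. If not, their real span contains a non-zero pair $v,iv$, and $\psi=0$.

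For $\epsilon=0$ every $v^*$ is constant, so $\psi=0$ and the wave is spherical. For $\epsilon=\pm1$ we have $v^{**}=v$, so $|\psi|=1$. A rotation of $\zeta$ gives $\psi=-1$. Then $Q=\bar z^2/h$ up to negligible terms, which is the second equation in \eqref{e:four}.

Conversely, both equations come from data invariant under the group $\SU(2)$ or $\SU(1,1)$ of $h=1+\epsilon|z|^2$. For the first, $V=\C$ is a trivial module and $\omega(v,u)=h\Im v\bar u$. For the second, $V=\{v:v^*=-v\}$ is the adjoint module and $\omega(v,u)=h^{-1}\Im v\bar u$. All four are non-spherical by Remark~\ref{r:flat}. They are distinguished by the base and by $\dim\g_{-1}$, since for the first equation \eqref{e:v} has only constant solutions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
By \cite{GKK}, a domain with an automorphism orbit accumulating at a strictly pseudoconvex $C^2$ boundary point is equivalent to the ball. For a strictly pseudoconcave point we use Corollary~\ref{c:def}, Proposition~\ref{p:quadric} and the spherical part of the proof of Theorem~\ref{thm1}, which does not depend on the signature. They show that $D$ is equivalent to $\{2\Re w+|Z|^2>0\}$ in $\PP^4$ or in $\C^4$. For a Lorentzian point we apply Theorem~\ref{thm1} and Proposition~\ref{p:m1}.

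The sides in $\PP^4$ and the domains over $\PP^1$ are simply connected and contain compact curves. For the latter, translate the zero section by $\exp(\pm ih)\in N_\C$ with $h=1+|z|^2$. So none of them is covered by a domain in $\C^4$. The remaining domains are those listed, and the ten in (c) are distinct by Proposition~\ref{p:equiv}.
\end{proof}

The discarded domains complete the list for domains in arbitrary complex four-manifolds.

\begin{rem}
The tubes of types $C$ and $D$ in \cite{EEI} have the form \eqref{e:rho} with $P=(\Re z)(\Re\zeta)^2$ and $P=(\Re\zeta)^2/\Re z$, where $\Re z>0$. They are the two waves \eqref{e:four} over the disc. So their automorphism groups induce all automorphisms of the disc, and are larger than the polynomial groups given in \cite{EEI}. For type $C$ the additional symmetry appears in \cite{EMS}.
\end{rem}

\begin{rem}
In $\C^5$ no finite list is possible. For $0<t<1$ let
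\[P=|\zeta_1|^2+|z\zeta_2|^2+2t\Re(z\zeta_1\bar\zeta_2),\qquad z\in\C^*.\]
This is a wave with $V=\C^2$ the space of constants, on which $\lambda\in\C^*$ acts by $|\lambda|^{1/2}\operatorname{diag}(1,1/\bar\lambda)$. The curvature of $H$ has eigenvalues $\pm t(1-t^2)^{-1}|dz/z|^2$. By Proposition~\ref{p:equiv}, different values of $t$ give inequivalent domains.
\end{rem}

\begin{rem}
The restriction on the signature is essential at two points. First, the linearization theorem fails for general signature \cite{Ez2}. Second, Proposition~\ref{p:rat} needs $H$ to be positive. For example, $P=2\Re(\bar\zeta_1\zeta_2+e^{\bar z}\zeta_1^2)$ defines a hypersurface of signature $(2,2)$. This function is invariant under $(z,\zeta_1,\zeta_2)\mapsto(z+c,e^{-\bar c/2}\zeta_1,e^{c/2}\zeta_2)$, and the solutions of \eqref{e:v} are $v=(a,\,a_0+a_1z-2\bar ae^z)$. So both sides are homogeneous, but the family $L_z$ is transcendental.
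\end{rem}

\end{document}
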